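\documentclass[11pt,reqno]{amsart}

\usepackage{mathtools,amssymb,amsthm}
\usepackage{paralist}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cP}{\mathcal P}

\title[Wasserstein spaces for rearrangement-invariant norms]{Gromov-compactifiability of Wasserstein spaces for rearrangement-invariant norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the Wasserstein space associated with an Orlicz--Lorentz norm is Gromov-compactifiable, over an arbitrary metric space \(X\). Exactly four answers occur: \(X\) is bounded and Gromov-compactifiable; \(X\) is bounded or Gromov-compactifiable; \(X\) is Gromov-compactifiable; or no condition is needed. For a general rearrangement-invariant norm, the property passes from \(X\) to the Wasserstein space if \(X\) is bounded or the norm is equivalent to the supremum norm. For unbounded connected \(X\), we characterize the norms for which it passes. These results contain the theorems of Jiang and Zhu on \(W_p\), \(1\le p\le\infty\). For \(1<p<\infty\), we also show that one test measure with two atoms detects convergence to a given measure.
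\end{abstract}

\maketitle

\section{Introduction}

Given a metric space \((X,d)\) with a base point \(x_0\), consider the horofunction map
\[
X\to\mathbb R^X,\qquad z\mapsto d(\cdot,z)-d(x_0,z),
\]
which goes back to Gromov \cite{Gromov}. It is a continuous injection with relatively compact image for the product topology, but its inverse may be discontinuous. Daniilidis, Garrido, Jaramillo, and Tapia-Garc\'ia \cite{DGJT} call \(X\) \emph{Gromov-compactifiable} when this map is a homeomorphism onto its image. They showed that the property amounts to a defect in the triangle inequality that is detected by finitely many witnesses.

For the classical Wasserstein spaces over a Polish space \(X\), the property is understood. It passes from \(\cP_1(X)\) to \(X\) \cite[Proposition~3.16(ii)]{DGJT}, and Jiang and Cui showed that \(\cP_1(X)\) fails it when \(X\) is unbounded \cite{JC}. Jiang and Zhu \cite[Theorems~1.1--1.3]{JZ} completed the picture: \(\cP_1(X)\) has the property exactly when \(X\) has it and is bounded, \(\cP_p(X)\) always has it for \(1<p<\infty\), and \(\cP_\infty(X)\) has it exactly when \(X\) does. Their three proofs rest on linearity of the cost, on uniform convexity, and on a construction specific to the supremum norm, respectively.

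We study the question when the transport distance is measured in an arbitrary rearrangement-invariant space \(E\) on \((0,1)\). Its norm is assumed to have the Fatou property and to satisfy \(\|1\|=1\). Let \(\cP_E(X)\) be the set of laws of tight \(X\)-valued random variables \(\xi\) with \(\|d(x_0,\xi)\|<\infty\), with the metric
\[
W_E(\mu,\nu):=\inf\big\{\|d(\xi,\zeta)\| : \xi\sim\mu,\ \zeta\sim\nu\big\}.
\]
For Polish \(X\) and \(E=L^p\), this is \((\cP_p(X),W_p)\). Orlicz norms give the distances studied by Sturm \cite{Sturm} and Kell \cite{Kell}. Coherent risk measures, such as conditional value-at-risk and expectiles, give the distances of Li and Mao \cite{LM}. We assume neither completeness nor separability of \(X\).

Our main result concerns Orlicz--Lorentz spaces; see \cite{Kaminska}. Let \(\Phi\colon[0,\infty)\to[0,\infty)\) be convex with \(\Phi(0)=0\) and \(\Phi(1)=1\). Let \(\omega\ge0\) be a nonincreasing function on \((0,1)\) with integral one. Writing \(f^*\) for the decreasing rearrangement of \(|f|\), set
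\[
I(f):=\int_0^1\Phi(f^*(t))\,\omega(t)\,dt,
\qquad
\|f\|:=\inf\{\lambda>0: I(f/\lambda)\le1\}.
\]
This norm defines the space \(\Lambda_{\Phi,\omega}\). We say that \(\Phi\) has a \emph{single corner at} \(c>0\) if it is affine on \([0,c]\) and on \([c,\infty)\), but is not linear.

\begin{theorem}\label{thm:OL}
Let \((X,d)\) be a metric space and let \(E=\Lambda_{\Phi,\omega}\).
\begin{enumerate}[\rm (i)]
\item If \(\Phi\) is linear, then \(\cP_E(X)\) is Gromov-compactifiable if and only if \(X\) is bounded \emph{and} Gromov-compactifiable.
\item If \(\Phi\) has a single corner at some \(c<1\), then \(\cP_E(X)\) is Gromov-compactifiable if and only if \(X\) is bounded \emph{or} Gromov-compactifiable.
\item If \(\Phi\) has a single corner at \(1\), then \(\cP_E(X)\) is Gromov-compactifiable if and only if \(X\) is.
\item For every other \(\Phi\), the space \(\cP_E(X)\) is Gromov-compactifiable.
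\end{enumerate}
\end{theorem}

The choices \(\Phi(s)=s^p\), \(\omega=1\) give \cite[Theorems~1.1 and~1.2]{JZ}. The weight has no effect on the answer, and (iv) requires neither strict convexity nor a growth condition. Case (ii) has no counterpart among the classical spaces. For \(\omega=1\), the norms in (iii) are expectiles, which are known to be the translation-invariant Orlicz norms \cite[Theorem~26]{ABL}. All four cases occur among metrics that are bi-Lipschitz equivalent to \(W_1\): take \(\omega=1\) and, in order,
\[
\Phi(s)=s,\qquad (2s-1)_+,\qquad \max\{s,2s-1\},\qquad \max\{s,2s-2\}.
\]

For general \(E\), let \(\varphi(t):=\|\chi_{(0,t)}\|\). Then \(\varphi(0+)>0\) exactly when the norm is equivalent to that of \(L^\infty\). We say that \(E\) has an \emph{additive spike} if \(\varphi(0+)=0\) and there are nonincreasing functions \(u_n\ge0\) of norm one, tending to zero in measure, such that
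\[
\|f+u_n\|\to\|f\|+1\qquad\text{for every nonincreasing }f\ge0\text{ in }E.
\]

\begin{theorem}\label{thm:general}
Let \((X,d)\) be a Gromov-compactifiable metric space and let \(E\) be a rearrangement-invariant space.
\begin{enumerate}[\rm (i)]
\item If \(X\) is bounded or \(\varphi(0+)>0\), then \(\cP_E(X)\) is Gromov-compactifiable.
\item If \(X\) is unbounded and connected, then \(\cP_E(X)\) is Gromov-compactifiable if and only if \(E\) has no additive spike.
\end{enumerate}
\end{theorem}

In particular, the question is settled for every \(E\) when \(X=\mathbb R^n\). For translation-invariant norms the hypothesis on \(X\) is also necessary, and the case \(E=L^\infty\) of the next statement is \cite[Theorem~1.3]{JZ}.

\begin{corollary}\label{cor:coherent}
Suppose that \(\|f+1\|=\|f\|+1\) for all bounded \(f\ge0\), and that \(X\) is bounded or \(\varphi(0+)>0\). Then \(\cP_E(X)\) is Gromov-compactifiable if and only if \(X\) is.
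\end{corollary}

We do not classify all norms over base spaces that fail to be Gromov-compactifiable, or over unbounded disconnected ones. Remark~\ref{rem:fifth} shows that a fifth answer occurs outside the Orlicz--Lorentz class.

One estimate, valid for every \(E\), underlies the sufficiency parts of both theorems. The test measures move mass to a point and redistribute the remaining mass within small cells. This idea comes from the treatment of \(W_\infty\) in \cite[Section~5]{JZ}. We allow the moved mass to be any event, while keeping the family of test measures finite. Together with majorization, this shows that the triangle defect of \(X\) tends to zero in probability along any net that violates compactifiability. For Theorem~\ref{thm:OL}, test measures that move very little mass then locate the corner of \(\Phi\).

Our last result strengthens \cite[Theorem~1.2]{JZ} within the classical scale.

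\begin{theorem}\label{thm:single}
Let \((X,d)\) be a metric space with at least two points, let \(1<p<\infty\), and let \(\mu\in\cP_p(X)\). There is a probability measure \(\sigma\) supported on two points such that, for every \(r>0\),
\[
\inf\big\{W_p(\sigma,\mu)+W_p(\mu,\nu)-W_p(\sigma,\nu) : W_p(\mu,\nu)\ge r\big\}>0 .
\]
\end{theorem}

Thus one witness serves for all radii. Two atoms are needed in general. Indeed, on \(\mathbb R\) the defect for \(\sigma=\delta_w\) vanishes when \(\nu\) is an expanding dilation of \(\mu\) about \(w\), and it vanishes identically if \(\mu=\delta_w\).

Section~\ref{S2} fixes notation, and Section~\ref{S3} develops the tools common to all norms. Sections~\ref{S4}, \ref{S5}, and~\ref{S6} prove Theorems~\ref{thm:OL}, \ref{thm:general}, and~\ref{thm:single}, respectively.

\section{Preliminaries}\label{S2}

\subsection{Horofunction extension}
The triangle defect
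\[
e_w(x,z):=d(w,x)+d(x,z)-d(w,z)
\]
is \(2\)-Lipschitz in each variable, and
\begin{equation}\label{eq:e}
0\le e_w(x,z)\le 2\min\{d(w,x),d(x,z)\}.
\end{equation}

\begin{proposition}[{\cite[Remark~2.2(c)]{DGJT}}]\label{pro:criterion}
A metric space \(X\) is Gromov-compactifiable if and only if, given \(x\in X\) and \(r>0\), one can find a finite set \(F\subset X\) and \(\eta>0\) with \(\max_{w\in F}e_w(x,z)\ge\eta\) whenever \(d(x,z)\ge r\).
\end{proposition}

We call a net \((z_i)\) \emph{singular at} \(x\) if \(\inf_i d(x,z_i)>0\) and \(e_w(x,z_i)\to0\) for every \(w\in X\). The convergence is then uniform for \(w\) in a compact set. Indexing by the pairs \((F,\eta)\), we see that \(X\) fails to be Gromov-compactifiable exactly when it contains a singular net.

\subsection{Rearrangement-invariant norms}
We follow \cite[Chapter~2]{BS}. For a nonnegative random variable \(f\), set \(\|f\|:=\|f^*\|\). The Fatou property says that \(f_n\uparrow f\) implies \(\|f_n\|\uparrow\|f\|\). Write \(f\prec g\) if \(\int_0^yf^*\le\int_0^yg^*\) for all \(y\in(0,1)\). By \cite[Chapter~2, Theorem~4.6]{BS},
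\begin{equation}\label{eq:major}
f\prec g\quad\text{implies}\quad\|f\|\le\|g\|.
\end{equation}
In particular, \(\|f+g\|\le\|f^*+g^*\|\) and \(\EE f\le\|f\|\le\|f\|_\infty\). We also have \(\varphi(0+)\|f\|_\infty\le\|f\|\), and \(\|f\|\le\varepsilon+\|f\|_\infty\varphi(\PP(f>\varepsilon))\). Hence, if \(\varphi(0+)=0\), a uniformly bounded net that tends to zero in probability tends to zero in norm.

For \(f,g\ge0\) of finite norm, let
\[
D(f,g):=\|f\|+\|g\|-\|f+g\|\ge0 .
\]
This quantity is \(2\)-Lipschitz in each variable, and \(D(f^*,g^*)\le D(f,g)\). Moreover,
\begin{equation}\label{eq:scaling}
D(af,bg)\ge\min\{a,b\}\,D(f,g)\qquad(a,b>0).
\end{equation}
As in the proof of \cite[Lemma~4.2]{JZ}, this follows by writing \(af+bg=m(f+g)+(a-m)f+(b-m)g\) with \(m=\min\{a,b\}\).

All probability spaces are atomless. They may depend on the index of a net, and we enlarge them when independent random variables are needed.

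\begin{lemma}\label{lem:placement}
Let \(0\le f\le M\) and \(u\ge0\), and suppose that \(\PP(u>\varepsilon)\le\varepsilon\le1\). Then
\[
\|f^*+u^*\|\le\|f+u\|+M\varphi(\varepsilon)+\varepsilon .
\]
\end{lemma}

\begin{proof}
Let \(G:=\{u>\varepsilon\}\) and \(\delta:=\PP(G)\). For \(y\le\delta\), we have \(\int_0^y(f^*+u^*)\le My+\int_0^y(f+u)^*\). For \(y>\delta\), take an event \(A\) with \(\PP(A)=y\) and \(\EE[f\chi_A]=\int_0^yf^*\), and take \(A'\subset A\setminus G\) of probability \(y-\delta\). Then
\[
\int_0^y(f+u)^*\ge\EE[u\chi_G]+\EE[f\chi_{A'}]\ge\int_0^yu^*-\varepsilon y+\int_0^yf^*-M\delta .
\]
Thus \(f^*+u^*\prec(f+u)^*+M\chi_{(0,\delta)}+\varepsilon\), and \eqref{eq:major} applies.
\end{proof}

\subsection{Wasserstein spaces}
A tight measure is carried by a \(\sigma\)-compact set, which is a standard Borel space. The gluing lemma \cite[Chapter~1]{Villani} is therefore available, and it gives the triangle inequality for \(W_E\). Since \(W_E\ge W_1\), the function \(W_E\) is a metric. We abbreviate it to \(W\). Note that \(W(\delta_x,\nu)=\|d(x,\zeta)\|\) for \(\zeta\sim\nu\).

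\section{Singular nets of measures}\label{S3}

In this section \(E\) is arbitrary.

\subsection{Moving mass to a point}\label{sec:setup}
Let \((\nu_i)\) be a net in \(\cP_E(X)\) that is singular at \(\mu\), and let \(r:=\inf_iW(\mu,\nu_i)>0\). In particular, \(X\) has at least two points. After replacing the index set by its product with \(\mathbb N\), choose couplings \((\xi,\zeta_i)\) of \(\mu\) and \(\nu_i\) such that
\[
g_i:=d(\xi,\zeta_i)\quad\text{satisfies}\quad\|g_i\|-W(\mu,\nu_i)\to0 .
\]
Put \(u_i:=g_i/\|g_i\|\). Singularity means that
\begin{equation}\label{eq:singular}
W(\sigma,\nu_i)-\|g_i\|\to W(\sigma,\mu)\qquad\text{for every }\sigma\in\cP_E(X).
\end{equation}
This notation is used whenever a singular net is given, and it is kept when we pass to subnets.

For \(w\in X\), let \(Y_w:=d(w,\xi)\), let \(Q_w\) be the nondecreasing quantile function of \(Y_w\), and set
\[
L_w(t):=\|Q_w\chi_{(0,t)}\|\qquad(0<t\le1).
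\]
By the Fatou property, \(L_w\) is left-continuous. If \(\{Y_w<R\}\subset B\subset\{Y_w\le R\}\) and \(\PP(B)=t\), then \(Y_w\chi_B\) has the same law as \(Q_w\chi_{(0,t)}\).

\begin{lemma}\label{lem:key}
Let \(w\in X\) and \(0<t\le1\), and let \(B_i\) be events with \(\liminf_i\PP(B_i)\ge t\). Then
\begin{equation}\label{eq:key}
\liminf_i\Big(\big\|g_i+(d(w,\zeta_i)-g_i)_+\chi_{B_i}\big\|-\|g_i\|\Big)\ge L_w(t).
\end{equation}
If in addition \(\|Y_w\chi_{B_i}\|\le L_w(t)\) for all \(i\), then
\begin{equation}\label{eq:key2}
\|Y_w\chi_{B_i}\|\to L_w(t)\qquad\text{and}\qquad D(Y_w\chi_{B_i},g_i)\to0 .
\end{equation}
\end{lemma}

\begin{proof}
We first observe that
\begin{equation}\label{eq:lower}
\sigma(\{w\})\ge t'>0\quad\text{implies}\quad W(\sigma,\mu)\ge L_w(t').
\end{equation}
Indeed, for any coupling \((S,\xi)\) of \(\sigma\) and \(\mu\) and any \(a\ge0\),
\[
\PP(d(S,\xi)>a)\ge\PP(S=w,\ Y_w>a)\ge\big(t'-\PP(Y_w\le a)\big)_+ .
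\]
The last expression is the measure of \(\{Q_w\chi_{(0,t')}>a\}\).

Fix \(\rho>0\) and \(s\in(0,t)\). By tightness, there are disjoint Borel sets \(V_1,\dots,V_N\) of positive \(\mu\)-measure and diameter at most \(\rho\) whose union has measure greater than \(1-s/3\). Choose an integer \(n>3N/s\). For each \(i\), set
\[
k_{ij}:=\big\lfloor n\,\PP(B_i\cap\{\xi\in V_j\})\big\rfloor ,
\]
and choose \(B_i'\subset B_i\cap\{\xi\in\bigcup_jV_j\}\) with \(\PP(B_i'\cap\{\xi\in V_j\})=k_{ij}/n\) for all \(j\). Let \(\xi_j\) have law \(\mu|_{V_j}/\mu(V_j)\) and be independent of everything chosen so far. Define \(S_i:=w\) on \(B_i'\), \(S_i:=\xi_j\) on \(\{\xi\in V_j\}\setminus B_i'\), and \(S_i:=\xi\) elsewhere. The law of \(S_i\) is
\[
\sigma_i=\mu+\sum_{j=1}^N\frac{k_{ij}}n\Big(\delta_w-\frac{\mu|_{V_j}}{\mu(V_j)}\Big)\in\cP_E(X).
\]
Only finitely many such measures exist, so \eqref{eq:singular} holds uniformly over them. Eventually \(\sigma_i(\{w\})\ge t-s\), and then \eqref{eq:lower} gives \(W(\sigma_i,\mu)\ge L_w(t-s)\). On the other hand,
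\[
d(S_i,\zeta_i)\le\rho+g_i+(d(w,\zeta_i)-g_i)_+\chi_{B_i}.
\]
Hence the left side of \eqref{eq:key} is at least \(L_w(t-s)-\rho\). Letting \(s,\rho\to0\) proves \eqref{eq:key}.

Since \(d(w,\zeta_i)-g_i\le Y_w\), the additional hypothesis gives
\[
L_w(t)-o(1)\le\|g_i+Y_w\chi_{B_i}\|-\|g_i\|\le\|Y_w\chi_{B_i}\|\le L_w(t),
\]
and \eqref{eq:key2} follows.
\end{proof}

\begin{proposition}\label{pro:probability}
For every \(w\in X\), we have \(e_w(\xi,\zeta_i)\to0\) in probability. If \(X\) is Gromov-compactifiable, then \(g_i\to0\) in probability.
\end{proposition}

\begin{proof}
Write \(Y:=Y_w\) and \(e_i:=e_w(\xi,\zeta_i)\), so that \(d(w,\zeta_i)-g_i=Y-e_i\). Suppose that \(\PP(e_i>\varepsilon)\) stays away from zero along a subnet. By \eqref{eq:e}, \(Y>0\) on these events. Split the range of \(Y\) into intervals of length \(\varepsilon\) and pass to a further subnet. We obtain \(a\ge0\), \(q>0\), and events
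\[
B_i'\subset\{e_i>\varepsilon,\ a<Y\le a+\varepsilon\},\qquad\PP(B_i')=q .
\]
Set \(B_i:=\{Y\le a\}\cup B_i'\), \(t:=\PP(Y\le a)+q\), and \(f:=Q_w\chi_{(0,t)}\). Then \(f\le a+\varepsilon\), and \(f>a\) on \((t-q,t)\). Moreover,
\[
(Y-e_i)_+\chi_{B_i}\le Y\chi_{\{Y\le a\}}+a\chi_{B_i'},
\]
and the right side has the same law as \(\min\{f,a\}\). Thus \eqref{eq:key} and the triangle inequality give \(\|f\|\le\|\min\{f,a\}\|\).

Choose \(\gamma,\tau\in(0,1)\) with \(f^*\ge a+\gamma\) on \((0,\tau)\). For \(y\in(0,1)\),
\[
\int_0^y\big(f^*-\min\{f^*,a\}\big)\ge\gamma\min\{y,\tau\}\ge\gamma\tau y\ge\frac{\gamma\tau}{a+\varepsilon}\int_0^yf^* .
\]
By \eqref{eq:major}, \(\|\min\{f,a\}\|\le\big(1-\frac{\gamma\tau}{a+\varepsilon}\big)\|f\|<\|f\|\). This contradiction proves the first assertion.

Now let \(X\) be Gromov-compactifiable, let \(K\subset X\) be compact, and let \(\rho>0\). We use the argument of \cite[Lemma~3.2]{JZ}. For \(x\in K\), Proposition~\ref{pro:criterion} with radius \(\rho/2\) gives \(F_x\) and \(\eta_x\). If \(d(x,x')<\frac14\min\{\rho,\eta_x\}\) and \(d(x',z)\ge\rho\), then \(\max_{w\in F_x}e_w(x',z)\ge\eta_x/2\). By compactness, there are a finite set \(F\) and \(\eta>0\) such that
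\[
\PP(g_i\ge\rho)\le\mu(X\setminus K)+\sum_{w\in F}\PP\big(e_w(\xi,\zeta_i)\ge\eta\big).
\]
The sum tends to zero, and \(\mu\) is tight.
\end{proof}

\subsection{Singular nets at a Dirac measure}
The necessity statements are all deduced from the following lemma.

\begin{lemma}\label{lem:dirac}
Let \(x\in X\), let \(\zeta_i\) have law \(\nu_i\in\cP_E(X)\), and let \(g_i:=d(x,\zeta_i)\) satisfy \(\inf_i\|g_i\|>0\). Assume that
\begin{enumerate}[\rm (a)]
\item \(\|\sup_{w\in K}e_w(x,\zeta_i)\|\to0\) for every nonempty compact \(K\subset X\);
\item \(D(f,g_i)\to0\) for every bounded \(f\ge0\), uniformly over the couplings of the laws of \(f\) and \(g_i\).
\end{enumerate}
Then \((\nu_i)\) is singular at \(\delta_x\).
\end{lemma}

\begin{proof}
Let \(\sigma\in\cP_E(X)\), and let \((S,\zeta_i)\) be any coupling of \(\sigma\) and \(\nu_i\). For compact \(K\), put \(f:=d(x,S)\) and \(f_K:=f\chi_{\{S\in K\}}\). Then
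\[
2(f_K+g_i)\le d(S,\zeta_i)+f+g_i+\sup_{w\in K}e_w(x,\zeta_i).
\]
On \(\{S\in K\}\) this follows from the definition of \(e_S(x,\zeta_i)\), and elsewhere from the triangle inequality. Taking norms gives
\[
\|f\|+\|g_i\|-\|d(S,\zeta_i)\|\le2\big(\|f\|-\|f_K\|\big)+2D(f_K,g_i)+\Big\|\sup_{w\in K}e_w(x,\zeta_i)\Big\|.
\]
Take the supremum over couplings and use (a) and (b). We obtain
\[
\limsup_i\big(W(\sigma,\delta_x)+W(\delta_x,\nu_i)-W(\sigma,\nu_i)\big)\le2\big(\|f\|-\|f_K\|\big).
\]
By tightness and the Fatou property, the right side can be made arbitrarily small.
\end{proof}

\begin{lemma}\label{lem:translation}
Suppose that \(\|f+1\|=\|f\|+1\) for all bounded \(f\ge0\). If \(\cP_E(X)\) is Gromov-compactifiable, then so is \(X\).
\end{lemma}

\begin{proof}
Suppose that \((z_i)\) is singular at \(x\), and take \(\zeta_i:=z_i\) in Lemma~\ref{lem:dirac}. Condition (a) holds by uniform convergence on compact sets. Since \(g_i\) is constant, \(D(f,g_i)=0\) for bounded \(f\), by homogeneity. Hence \((\delta_{z_i})\) is singular.
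\end{proof}

\section{The Orlicz--Lorentz case}\label{S4}

Let \(E=\Lambda_{\Phi,\omega}\) and \(\psi(t):=\int_0^t\omega\ge t\). If \(U\) is uniformly distributed on \((0,1)\), the Hardy--Littlewood inequality gives
\begin{equation}\label{eq:HL}
\EE[\Phi(f)\,\omega(U)]\le I(f),\qquad\text{with equality if }f=f^*(U).
\end{equation}
Every \(f\ge0\) can be written as \(f^*(U)\) for such a variable \(U\). It follows that \(I\) is convex. We shall use the following standard facts: \(I(f)\le1\) if and only if \(\|f\|\le1\), and in that case \(I(f)\le\|f\|\); if \(I(f)=1\), then \(\|f\|=1\); and \(I(f/\|f\|)=1\) for bounded \(f\ne0\). In particular \(\psi(t)\Phi(1/\varphi(t))=1\), so \(\varphi(0+)=0\).

\subsection{Necessity}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:OL}]
Suppose first that \(\Phi\) is affine on \([0,1]\) and on \([1,\infty)\). For bounded \(f\ge0\), \(f\ne0\), the function \((f^*+1)/(\|f\|+1)\) is a convex combination of \(f^*/\|f\|\) and \(1\). Since \(\Phi\) is affine between \(1\) and any other point, \(I\) takes the value \(1\) at this function. Thus \(\|f+1\|=\|f\|+1\). By Lemma~\ref{lem:translation}, Gromov-compactifiability of \(X\) is necessary in (i) and (iii).

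It remains to construct a singular net in \(\cP_E(X)\) when \(X\) is unbounded and one of the following holds.
\begin{itemize}
\item The function \(\Phi\) is linear. Set \(c:=0\), fix \(x\in X\), and put \(z_j:=x\) and \(\lambda_j:=1\).
\item The function \(\Phi\) has a single corner at \(c\in(0,1)\), and some net \((z_j)\) is singular at a point \(x\in X\). Put \(\lambda_j:=d(x,z_j)/c\).
\end{itemize}
In both cases \(d(x,z_j)=c\lambda_j\), \(\inf_j\lambda_j>0\), and \(\Phi(c)<1\).

For \(y\in X\) with \(R:=d(x,y)>\lambda_j\), define \(t\in(0,1)\) by
\[
\psi(t)\,\Phi(R/\lambda_j)+(1-\psi(t))\,\Phi(c)=1 .
\]
As \(R\to\infty\), we have \(t\le\psi(t)\to0\). For each index \(i=(j,n)\) with \(n\in\mathbb N\), we can therefore choose \(y\) so that
\begin{equation}\label{eq:choice}
\psi(t)+(1+\lambda_j)\varphi(t)\le1/n .
\end{equation}
Let \(\zeta_i:=y\) on an event \(G\) of probability \(t\), and \(\zeta_i:=z_j\) elsewhere. Then
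\[
g_i=d(x,\zeta_i)=c\lambda_j+(R-c\lambda_j)\chi_G,\qquad I(g_i/\lambda_j)=1,\qquad\|g_i\|=\lambda_j .
\]
Condition (a) of Lemma~\ref{lem:dirac} holds because, by \eqref{eq:e},
\[
\Big\|\sup_{w\in K}e_w(x,\zeta_i)\Big\|\le\sup_{w\in K}e_w(x,z_j)+2\varphi(t)\max_{w\in K}d(w,x).
\]

To check (b), let \(0\le f\le M\) with \(a:=\|f\|>0\), and set \(\theta:=a/(a+\lambda_j)\). Let \(\ell\) be the affine function that agrees with \(\Phi\) on \([c,\infty)\). Then \(\ell\le\Phi\le\ell+C\) on \([0,\infty)\), where \(C:=-\ell(0)\). For \(s\ge0\) and \(s'\ge c\), it follows that
\[
\Phi(\theta s+(1-\theta)s')\ge\theta\Phi(s)+(1-\theta)\Phi(s')-\theta C .
\]
The last term can be omitted if \(s'=c\). Take \(s=f^*/a\) and \(s'=g_i^*/\lambda_j\), and note that \(s'=c\) on \((t,1)\). Integration against \(\omega\) gives
\[
\frac{\|f^*+g_i^*\|}{a+\lambda_j}\ge I\Big(\frac{f^*+g_i^*}{a+\lambda_j}\Big)\ge1-\theta C\psi(t).
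\]
Hence \(D(f^*,g_i^*)\le aC\psi(t)\). Now apply Lemma~\ref{lem:placement} to \(f+c\lambda_j\) and \((R-c\lambda_j)\chi_G\), with \(\varepsilon=t\). For every coupling,
\[
D(f,g_i)\le aC\psi(t)+(M+\lambda_j)\varphi(t)+t ,
\]
which tends to zero by \eqref{eq:choice}. Lemma~\ref{lem:dirac} yields a singular net.
\end{proof}

\subsection{Sufficiency}

Fix a singular net, with the notation of Subsection~\ref{sec:setup}. The first lemma holds for every \(E\). It provides a test function with small support that is large on part of a prescribed event.

\begin{lemma}\label{lem:small}
Let \(s\in(0,1)\), and let \(A_i\) be events with \(\inf_i\PP(A_i)>0\). Along a subnet, there are \(R,q>0\) and random variables \(f_i\) with a common law such that
\begin{gather*}
0\le f_i\le R,\qquad\PP(f_i>0)\le s,\\
\PP(A_i\cap\{f_i\ge R/2\})\ge q,\qquad D(f_i,g_i)\to0 .
\end{gather*}
\end{lemma}

\begin{proof}
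The conditional probabilities of \(A_i\) given \(\xi\) lie in the unit ball of \(L^\infty(\mu)\). By weak-\(*\) compactness, we may assume that there is a nonzero measure \(m\le\mu\) with \(\PP(A_i\cap\{\xi\in V\})\to m(V)\) for every Borel set \(V\).

Suppose that \(m\) has no atoms. The atoms of \(\mu\) form a countable set, so there is \(w\in\operatorname{supp}(m)\) with \(\mu(\{w\})=0\). Choose \(R_0>0\) with \(\PP(Y_w\le R_0)\le s\). For some \(R=2^{-k}R_0\) with \(k\ge0\), the annulus \(\{R/2<d(w,\cdot)\le R\}\) has positive \(m\)-measure. By \eqref{eq:key2}, the variables \(f_i:=Y_w\chi_{\{Y_w\le R\}}\) have the required properties for large \(i\).

Suppose now that \(m(\{x\})>0\). Set \(q:=\frac12\min\{m(\{x\}),s\}\). For large \(i\), choose \(B_i'\subset A_i\cap\{\xi=x\}\) of probability \(q\).

If \(x\) is not isolated in \(X\), choose \(w\ne x\) so close to \(x\) that \(R:=d(w,x)\) satisfies \(\PP(0<Y_x<2R)\le s/2\). Then \(\PP(Y_w<R)\le s/2\). Take \(B_i:=\{Y_w<R\}\cup B_i'\) and \(f_i:=Y_w\chi_{B_i}\), and apply \eqref{eq:key2} again.

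If \(x\) is isolated, let \(R:=\operatorname{dist}(x,X\setminus\{x\})>0\) and \(f_i:=R\chi_{B_i'}\). For \(w\ne x\), consider \(\sigma:=\mu-q\delta_x+q\delta_w\). Any coupling of \(\mu\) and \(\sigma\) moves mass at least \(q\) away from \(x\), so \(W(\sigma,\mu)\ge R\varphi(q)=\|f_i\|\). The variable equal to \(w\) on \(B_i'\) and to \(\xi\) elsewhere has law \(\sigma\). Hence
\[
W(\sigma,\nu_i)\le\|f_i+g_i\|+d(w,x)-R .
\]
By \eqref{eq:singular}, \(\limsup_iD(f_i,g_i)\le d(w,x)-R\). The infimum of the right side over \(w\ne x\) is zero.
\end{proof}

With \(f_i\) as in Lemma~\ref{lem:small}, set \(v_i:=f_i/\|f_i\|\). These variables are bounded and have a common law. By \eqref{eq:scaling} and the bound \(\|f_i\|\le R\varphi(s)\),
\begin{equation}\label{eq:v}
\|u_i+v_i\|\to2,\qquad\PP(v_i>0)\le s,\qquad\PP\Big(A_i\cap\Big\{v_i\ge\frac1{2\varphi(s)}\Big\}\Big)\ge q .
\end{equation}
Choose uniform variables \(U_i\) with \(u_i+v_i=(u_i+v_i)^*(U_i)\). Fix, once and for all, \(\tau\in(0,1)\) with \(\omega(\tau)>0\).

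\begin{lemma}\label{lem:jensen}
Let \(H\subset[0,\infty)^2\) be compact. Suppose that there is no \((a,b)\in H\) for which \(\Phi\) is affine on the closed interval with endpoints \(a\) and \(b\). Then
\[
\PP\big(U_i\le\tau,\ (u_i,v_i)\in H\big)\to0 .
\]
\end{lemma}

\begin{proof}
For \(0\le\varepsilon<1\), convexity gives
\[
J_\varepsilon(a,b):=\frac{\Phi(a)+(1-\varepsilon)\Phi\big(b/(1-\varepsilon)\big)}{2-\varepsilon}-\Phi\Big(\frac{a+b}{2-\varepsilon}\Big)\ge0 .
\]
By hypothesis \(J_0>0\) on \(H\). Hence there is \(\gamma>0\) such that \(J_\varepsilon\ge\gamma\) on \(H\) for all small \(\varepsilon\). Fix such an \(\varepsilon>0\). Eventually \(\|u_i+v_i\|>2-\varepsilon\), and then \eqref{eq:HL} and \(I(u_i)\le1\) give
\begin{align*}
1<I\Big(\frac{u_i+v_i}{2-\varepsilon}\Big)
&=\EE\Big[\Phi\Big(\frac{u_i+v_i}{2-\varepsilon}\Big)\omega(U_i)\Big]\\
&\le\frac{1+(1-\varepsilon)I\big(v_i/(1-\varepsilon)\big)}{2-\varepsilon}
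-\gamma\,\omega(\tau)\,\PP\big(U_i\le\tau,\ (u_i,v_i)\in H\big).
\end{align*}
The fraction in the last line does not depend on \(i\). It tends to \(1\) as \(\varepsilon\to0\), because \(v_i\) is bounded and \(I(v_i)=1\).
\end{proof}

\begin{proposition}\label{pro:corner}
If \(\Phi\) is not linear, then \(\Phi\) has a single corner at some \(c\in(0,1]\), and \(u_i\to c\) in probability.
\end{proposition}

\begin{proof}
Let \(c\in[0,\infty)\) be the largest number such that \(\Phi\) is affine on \([0,c]\).

We first show that \(\PP(u_i>b)\to0\) for every \(b>c\). Otherwise, along a subnet, \(\PP(u_i>b)\ge\alpha\) for some \(\alpha\in(0,\tau)\). Apply Lemma~\ref{lem:small} with \(s=\alpha/4\) and with \(A_i\) the whole space. On \(\{U_i<\alpha\}\) we have \(u_i+v_i>b\). By \eqref{eq:v} and Markov's inequality, the event
\[
\{U_i<\alpha,\ v_i=0,\ u_i\le4/\alpha\}
\]
has probability at least \(\alpha/2\). On this event, \((u_i,v_i)\in[b,4/\alpha]\times\{0\}\). This contradicts Lemma~\ref{lem:jensen}.

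Next we show that, for every \(b>0\),
\begin{equation}\label{eq:affine}
\limsup_i\PP(u_i<b)>0\quad\text{implies that \(\Phi\) is affine on }[b,\infty).
\end{equation}
Suppose instead that \(\Phi\) is not affine on \([b,N]\), where we may take \(N>\max\{b,2/\tau\}\). Choose \(s\) with \(2\varphi(s)\le1/N\), and apply Lemma~\ref{lem:small} along a subnet to \(A_i:=\{u_i<b\}\). By \eqref{eq:v}, the event \(\{u_i<b,\ v_i\ge N\}\) has probability at least \(q\). Since \(\PP(u_i+v_i\ge N)\le2/N<\tau\), we have \(U_i\le\tau\) almost surely on this event. This contradicts Lemma~\ref{lem:jensen} with \(H=[0,b]\times[N,\|v_i\|_\infty]\).

By the first step, \eqref{eq:affine} applies to every \(b>c\). Hence \(\Phi\) is affine on \([c,\infty)\). As \(\Phi\) is not linear, \(c>0\) and \(\Phi\) has a single corner at \(c\). For \(0<b<c\), the function \(\Phi\) is not affine on \([b,\infty)\), so \eqref{eq:affine} gives \(\PP(u_i<b)\to0\). Thus \(u_i\to c\) in probability. Finally, \(c\le1\) because \(\EE u_i\le1\).
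\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:OL}]
Suppose that \(\cP_E(X)\) contains a singular net. If \(X\) were bounded and Gromov-compactifiable, Proposition~\ref{pro:probability} and \(\varphi(0+)=0\) would give \(\|g_i\|\to0\), contrary to \(\|g_i\|\ge r\). This proves (i).

Let \(\Phi\) be nonlinear. By Proposition~\ref{pro:corner}, it has a single corner at some \(c\in(0,1]\), which proves (iv). Since \(g_i\ge ru_i\) and \(u_i\to c>0\) in probability, Proposition~\ref{pro:probability} shows that \(X\) is not Gromov-compactifiable. This proves (iii). If \(X\) is bounded, then \(u_i\le\operatorname{diam}(X)/r\), so \(\|u_i-c\|\to0\) and \(c=1\). Therefore, when \(c<1\), the space \(X\) is neither bounded nor Gromov-compactifiable. This proves (ii).
\end{proof}

\section{The general case}\label{S5}

We return to an arbitrary rearrangement-invariant space \(E\).

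\subsection{Necessity}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:general}(ii)]
Let \((u_n)\) be an additive spike, and set \(g_n:=\lceil nu_n\rceil/n\). Then \(\|g_n\|\ge1\) and \(g_n\to0\) in probability. Since \(X\) is connected and unbounded, \(d(x_0,\cdot)\) takes every value in \([0,\infty)\). There are therefore countably valued random points \(\zeta_n\) with \(d(x_0,\zeta_n)=g_n\).

For compact \(K\), \eqref{eq:e} gives
\[
\sup_{w\in K}e_w(x_0,\zeta_n)\le2\min\Big\{\max_{w\in K}d(w,x_0),\,g_n\Big\}.
\]
The right side tends to zero in norm because \(\varphi(0+)=0\). For bounded \(f\ge0\), Lemma~\ref{lem:placement} gives, uniformly over couplings,
\[
D(f,g_n)\le D(f^*,g_n^*)+o(1)\le D(f^*,u_n)+\frac2n+o(1)\to0 .
\]
By Lemma~\ref{lem:dirac}, the laws of the \(\zeta_n\) form a singular sequence.
\end{proof}

\subsection{Sufficiency}

Let \(X\) be Gromov-compactifiable, and suppose that \(\cP_E(X)\) contains a singular net. By Proposition~\ref{pro:probability}, both \(g_i\) and \(u_i\) tend to zero in probability.

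\begin{proof}[Proof of Theorem~\ref{thm:general}(i)]
If \(\varphi(0+)=0\) and \(X\) is bounded, then \(\|g_i\|\to0\), a contradiction. Assume that \(\beta:=\varphi(0+)>0\), so that every function of finite norm is bounded.

Choose \(w\) such that \(Y:=Y_w\) satisfies \(R:=\|Y\|_\infty>0\). Choose \(\varepsilon_i\to0\) such that \(G_i:=\{g_i>\varepsilon_i\}\) has probability at most \(\varepsilon_i\), and set
\[
f_i:=Y\chi_{G_i^c},\qquad k_i:=\frac{R}{\|g_i\|_\infty}\,g_i .
\]
By \eqref{eq:key2} with \(t=1\), we have \(\|f_i\|\to\|Y\|\) and \(D(f_i,g_i)\to0\). Since \(\|g_i\|_\infty\ge r\), \eqref{eq:scaling} gives \(D(f_i,k_i)\to0\). Also \(\|k_i\|\ge\beta R\). Hence
\begin{equation}\label{eq:beta}
\liminf_i\|f_i+k_i\|\ge\|Y\|+\beta R .
\end{equation}

On the other hand, \(f_i+k_i\le Z_i+R\varepsilon_i/r\), where \(Z_i:=f_i+R\chi_{G_i}\). Let \(\gamma:=\beta R/2\) and \(\alpha:=\PP(Y>R-\gamma)>0\). For \(y\le\alpha\), the bound \(Z_i\le R\) gives
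\[
\int_0^yZ_i^*\le Ry\le\int_0^y(Y^*+\gamma).
\]
For \(y>\alpha\), the bound \(Z_i\le Y+R\chi_{G_i}\) gives
\[
\int_0^yZ_i^*\le\int_0^yY^*+R\varepsilon_i\le\int_0^y(Y^*+\gamma)
\]
as soon as \(R\varepsilon_i\le\gamma\alpha\). Thus eventually \(Z_i\prec Y+\gamma\), and \(\|Z_i\|\le\|Y\|+\beta R/2\). This contradicts \eqref{eq:beta}.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:general}(ii)]
By part (i), the existence of a singular net forces \(\varphi(0+)=0\). We construct an additive spike.

Let \(f\ge0\) be a nonincreasing step function on \((0,1)\), and let \(R\ge r\) and \(\varepsilon>0\). Since \(d(x_0,\cdot)\) takes every nonnegative value, there is a finitely supported measure \(\sigma\) such that \(d(x_0,S)\) has the law of \(Rf\) when \(S\sim\sigma\). Choose a coupling with \(\|d(S,\xi)\|\le W(\sigma,\mu)+\varepsilon\), and glue it to \((\xi,\zeta_i)\). Since \(W(\sigma,\nu_i)\le\|d(S,\xi)+g_i\|\), \eqref{eq:singular} and \eqref{eq:scaling} give
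\[
\limsup_iD\big(d(S,\xi),g_i\big)\le\varepsilon,\qquad
\limsup_iD\big(d(S,\xi)/R,\,u_i\big)\le\varepsilon/r .
\]
Using \(|d(S,\xi)-d(x_0,S)|\le d(x_0,\xi)\), we obtain
\[
\limsup_iD(f,u_i^*)\le\limsup_iD\big(d(x_0,S)/R,\,u_i\big)\le\frac\varepsilon r+\frac{2\|d(x_0,\xi)\|}R .
\]
Letting \(\varepsilon\to0\) and \(R\to\infty\) shows that \(D(f,u_i^*)\to0\).

There are countably many such step functions with rational values and rational breakpoints. We can therefore choose indices \(i_n\) such that \(\tilde u_n:=u_{i_n}^*\) tends to zero in measure and \(D(f,\tilde u_n)\to0\) for all of them. Any nonincreasing \(f\ge0\) in \(E\) is almost everywhere the increasing limit of a sequence \((f_k)\) of these step functions. For every \(k\),
\[
\liminf_n\|f+\tilde u_n\|\ge\lim_n\|f_k+\tilde u_n\|=\|f_k\|+1 .
\]
By the Fatou property, \(\|f+\tilde u_n\|\to\|f\|+1\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:coherent}]
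Combine Theorem~\ref{thm:general}(i) with Lemma~\ref{lem:translation}.
\end{proof}

\begin{remark}\label{rem:fifth}
For the norm
\[
\|f\|:=\frac12\|f\|_2+\frac16\int_0^1f^*(t)\,t^{-2/3}\,dt ,
\]
the space \(\cP_E(X)\) is Gromov-compactifiable if and only if \(X\) is bounded. Note that \(\varphi(0+)=0\).

If \(X\) is unbounded, take \(y_n\) with \(1<d(x_0,y_n)\to\infty\). Let \(\zeta_n\) equal \(y_n\) with probability \(d(x_0,y_n)^{-3}\), and \(x_0\) otherwise. Then \(g_n:=d(x_0,\zeta_n)\) satisfies \(\|g_n\|\ge1/2\) and \(D(f^*,g_n^*)\le\|g_n\|_2\to0\) for bounded \(f\). As in the necessity proof above, Lemmas~\ref{lem:placement} and~\ref{lem:dirac} give a singular sequence.

Suppose that \(X\) is bounded and that a singular net exists. The \(g_i\) are uniformly bounded and \(\|g_i\|\ge r\), so \(\inf_i\|g_i\|_2>0\). Hence \(g_i/\|g_i\|_2\le C\) for some \(C\). Apply Lemma~\ref{lem:small} with \(s<\min\{1,C^{-2}\}\) and with \(A_i\) the whole space. The \(L^2\) defect of \(f_i\) and \(g_i\) is at most \(2D(f_i,g_i)\). By \eqref{eq:scaling} and the parallelogram law, \(g_i/\|g_i\|_2-f_i/\|f_i\|_2\to0\) in \(L^2\). Since \(\PP(f_i>0)\le s\), this forces \(1\le C\sqrt s\), a contradiction.
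\end{remark}

\section{A single witness for \texorpdfstring{\(1<p<\infty\)}{1 < p < infinity}}\label{S6}

In this section \(\|\cdot\|\) is the norm of \(L^p\). As in \cite[Section~4]{JZ}, uniform convexity identifies the limit of the normalized transport distances. An exchange of mass between the two atoms of the witness then gives a contradiction.

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Let \(\xi\sim\mu\). Choose \(w_1\in\operatorname{supp}(\mu)\) and \(w_2\ne w_1\), and set
\[
\delta:=d(w_1,w_2),\qquad Y_j:=d(w_j,\xi),\qquad k:=Y_1^p-Y_2^p,\qquad V:=\{Y_1<\delta/3\}.
\]
Then \(\PP(V)>0\), and \(2\delta/3\le Y_2\le4\delta/3\) on \(V\). The conditional law of \(k\) given \(V\) either has an atom \(c\) or has uncountable support. In the latter case, some point \(c\) is a limit of points of the support from both sides. In either case there is an event \(B\) with \(\{k<c\}\subset B\subset\{k\le c\}\) such that, for every \(\varepsilon>0\), both \(B\) and \(B^c\) meet
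\[
V_\varepsilon:=V\cap\{|k-c|\le\varepsilon\}
\]
in sets of positive probability. (If \(c\) is an atom, split \(V\cap\{k=c\}\) between \(B\) and \(B^c\).) Define
\[
\sigma:=\PP(B)\,\delta_{w_1}+\PP(B^c)\,\delta_{w_2}.
\]
Each event \(A\) with \(\PP(A)=\PP(B)\) determines a coupling of \(\sigma\) and \(\mu\), with transport distance
\[
f_A:=Y_1\chi_A+Y_2\chi_{A^c},\qquad\|f_A\|^p=\EE Y_2^p+\EE[k\chi_A].
\]
Every coupling has this form, and the cost is smallest for \(A=B\). Thus \(f:=f_B\) satisfies \(\|f\|=W_p(\sigma,\mu)\), and \(\|f\|>0\) because \(\PP(B^c\cap V)>0\).

Suppose that the infimum in the theorem is zero for some \(r>0\). By gluing, there are \(\zeta_n\sim\nu_n\) on a common probability space such that \(g_n:=d(\xi,\zeta_n)\) satisfies \(\|g_n\|\ge r\) and
\begin{equation}\label{eq:single}
\|f_A+g_n\|\ge W_p(\sigma,\nu_n)\ge\|f\|+\|g_n\|-o(1)
\end{equation}
for every \(A\) as above. Take \(A=B\). By \eqref{eq:scaling} and uniform convexity, \(u_n:=g_n/\|g_n\|\) converges to \(f/\|f\|\) in \(L^p\). For general \(A\), \eqref{eq:single} and the triangle inequality give
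\[
\|f_A+ru_n\|\ge\|f_A+g_n\|-(\|g_n\|-r)\ge\|f\|+r-o(1).
\]
With \(\lambda:=r/\|f\|\), we obtain in the limit
\begin{equation}\label{eq:exchange}
\|f_A+\lambda f\|\ge(1+\lambda)\|f\| .
\end{equation}

Choose events \(P\subset B\cap V_\varepsilon\) and \(P'\subset B^c\cap V_\varepsilon\) of the same probability \(q>0\), and take \(A:=(B\setminus P)\cup P'\). Then \(\|f_A\|^p\le\|f\|^p+2\varepsilon q\). On \(P\), we have \(f\in[0,\delta/3]\) and \(f_A\in[2\delta/3,4\delta/3]\). By strict convexity and compactness, there is \(\gamma>0\), depending only on \(p\), \(\delta\), and \(\lambda\), such that
\[
\Big(\frac{f_A+\lambda f}{1+\lambda}\Big)^p\le\frac{f_A^p+\lambda f^p}{1+\lambda}-\gamma\chi_P .
\]
Integrating and using \eqref{eq:exchange}, we find
\[
\|f\|^p\le\|f\|^p+2\varepsilon q-\gamma q .
\]
This is false for \(\varepsilon<\gamma/2\).
\end{proof}

\end{document}
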